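\documentclass[10pt]{amsart}
\usepackage[margin=3.26cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ps}{P_s}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\rr}{\mathbf r}

\title[Failure of the fractional Michael--Simon inequality]
{A short proof of the failure of \\ the fractional Michael--Simon inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Julin and Palatucci proved that the fractional Michael--Simon inequality
in $\R^n$ fails for $s<\frac{n-1}{np}$, even among smooth sets of
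nonnegative fractional mean curvature. We give a short and self-contained
proof, in which a penalty on the radii of concentric annuli determines the
curvature explicitly. The same proof covers the larger range
$s<\frac{n-1}{\max\{n,p\}}$.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Allard~\cite{All72} and of Michael and Simon~\cite{MS73},
the Sobolev inequality holds on every $m$-dimensional submanifold $M$ of
Euclidean space once a term containing the mean curvature $H$ is added:
for $1\le p<m$ and $u\in C_0^\infty(M)$,
\[
 \|u\|_{L^{\frac{mp}{m-p}}(M)}
 \le C(m,p)\Big(\|\nabla_Mu\|_{L^p(M)}+\|Hu\|_{L^p(M)}\Big).
\]

This note concerns the nonlocal version of that inequality. Let $n\ge2$
and $0<s<1$. The fractional perimeter of a measurable set $E\subset\R^n$
(see~\cite{CRS10}) and, for smooth $E$, the fractional mean curvature at
$x\in\partial E$ are
\[
 \Ps(E)=\int_E\int_{\R^n\setminus E}\frac{\dd y\dd x}{|x-y|^{n+s}},
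 \qquad
 H_s^E(x)=\lim_{\delta\to0}\int_{|y-x|>\delta}
 \frac{1-2\chi_E(y)}{|x-y|^{n+s}}\dd y .
\]
We write $P(E)=\HH^{n-1}(\partial E)$ for the perimeter of a smooth set,
$B_r$ for the open ball of radius $r$ about the origin, with
$B_0=\emptyset$, and $\omega_n=|B_1|$. Given $p\ge1$ with $sp<n-1$, set
$p_s^*=\frac{(n-1)p}{n-1-sp}$. The fractional Michael--Simon inequality
is the estimate
\begin{equation}\label{MS}\tag{$\mathrm{MS}^s_p$}
 \|u\|_{L^{p_s^*}(\partial E)}^p
 \le C\int_{\partial E}\left(\int_{\partial E}
 \frac{|u(x)-u(y)|^p}{|x-y|^{n-1+sp}}\dd\HH^{n-1}(y)
 +|H_s^E(x)u(x)|^p\right)\dd\HH^{n-1}(x)
\end{equation}
for $u\in C_0^\infty(\partial E)$, with $C=C(n,s,p)$.
It was established for convex sets by Cabr\'e, Cozzi, and
Csat\'o~\cite{CCC23}, who left the general case open. See~\cite{CR26} for
weighted versions on convex hypersurfaces, and~\cite{CC19,Tho26} for
Sobolev inequalities when $H_s^E=0$.

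\smallskip

For bounded $E$, constant functions are admissible in~\eqref{MS} and give
\begin{equation}\label{MS1}
 P(E)^{\frac{n-1-sp}{n-1}}\le C\int_{\partial E}|H_s^E|^p\dd\HH^{n-1}.
\end{equation}
Julin and Palatucci~\cite[Theorem~2.1]{JP26} showed that~\eqref{MS1} is
false for $s<(n-1)/(np)$, even under the assumption $H_s^E\ge0$. They
maximize $\Ps$ among the subsets of a fixed ball that are bounded by at
most $N$ concentric spheres. The curvature of a maximizer vanishes on the
free spheres, but on the constrained one it is an unknown multiplier. To
control it, they locate the outermost sphere by scaling, express its
curvature in terms of $\Ps$ through a dilation identity, and find the
exact orders of growth of $\Ps$ and $P$ by means of the interpolation
inequality between $L^1$ and $BV$ from~\cite{BLP14}. Here we prove their
theorem without any of these steps, and without appealing to outside
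results. For $p>1$ we also obtain more: \eqref{MS} fails for every
$s<(n-1)/n$ and every $p$ for which it is defined. We make no claim about
$s\ge(n-1)/n$.

\smallskip

Our idea is to remove the constraint, and to charge each annulus
$B_b\setminus B_a$ the price $(b-1)_+^k$, with $k$ large. All the spheres
of a maximizer are then free, so the curvature is explicit: it is zero on
$\partial B_a$ and a positive multiple of $(b-1)_+^{k-1}$ on
$\partial B_b$. Moreover, no annulus costs more than its own fractional
perimeter, since otherwise it would be better to delete it. This bounds the
curvature integral over each annulus by its width $b-a$, and the widths
have bounded sum. On the other hand, annuli inside $B_1$ cost nothing, and
this forces the perimeter to diverge.

From~\cite{JP26} we take the idea of maximizing over concentric annuli with
possibly coincident radii, and the use of equally spaced annuli as a
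competitor. That work was in turn inspired by the radial self-shrinkers of
Cesaroni and Novaga~\cite{CN20}. Radial sets whose fractional mean
curvature vanishes on all free spheres are also constructed by Gambicchia,
Novaga, and Talluri~\cite{GNT26}. What is added here is the penalty and the
deletion argument.

\medskip
\section{The counterexample}

The letters $c$ and $C$ stand for positive constants determined by $n$,
$s$, and $p$. In particular, they never depend on $N$.

\begin{theorem}\label{thm}
Let $n\ge2$, $1\le p<\infty$ and $0<s<(n-1)/\max\{n,p\}$. Then there are
open sets $A_N\subset B_1$, $N\ge1$, with $C^\infty$ boundary, such that
$H_s^{A_N}\ge0$ on $\partial A_N$ and
\begin{equation}\label{ratio}
 \frac{P(A_N)^{\frac{n-1-sp}{n-1}}}
 {\displaystyle\int_{\partial A_N}|H_s^{A_N}|^p\dd\HH^{n-1}}
 \longrightarrow+\infty\qquad\text{as }N\to\infty .
\end{equation}
Hence no constant makes~\eqref{MS} true for all smooth bounded open sets.
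\end{theorem}

As $\max\{n,p\}\le np$, this contains~\cite[Theorem~2.1]{JP26}. The first
two lemmas below are standard, and we include their short proofs.

\begin{lemma}\label{lem_basic}
For measurable $E,F\subset\R^n$ and $0\le a\le b$,
\begin{equation}\label{basic}
 \Ps(E\triangle F)\le\Ps(E)+\Ps(F),
 \qquad
 \Ps(B_b\setminus B_a)\le Cb^{n-1}(b-a)^{1-s}.
\end{equation}
\end{lemma}

\begin{proof}
If $E\triangle F$ contains exactly one of two points, then so does $E$ or
$F$. This gives the first inequality. For the second, a point of the
annulus with $|x|=r$ has distance at least $d(r)=\min\{r-a,b-r\}$ from the
complement, and $\int_{|z|\ge d}|z|^{-n-s}\dd z=Cd^{-s}$. Therefore
\[
 \Ps(B_b\setminus B_a)\le C\int_a^b d(r)^{-s}r^{n-1}\dd r
 \le Cb^{n-1}(b-a)^{1-s}.\qedhere
\]
\end{proof}

Let $\mathbf J_N$ be the closed cone of vectors
$\rr=(a_1,b_1,\dots,a_N,b_N)$ with
$0\le a_1\le b_1\le\dots\le a_N\le b_N$, and put
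\[
 A(\rr)=\bigcup_{j=1}^N\big(B_{b_j}\setminus B_{a_j}\big)
 =B_{a_1}\triangle B_{b_1}\triangle\cdots\triangle B_{a_N}\triangle B_{b_N}.
\]
By~\eqref{basic},
\begin{equation}\label{upper}
 \Ps(A(\rr))\le C\sum_{j=1}^Nb_j^{n-s}.
\end{equation}
We call $\rr$ \emph{regular} if its positive entries are distinct. In that
case the interior of $A(\rr)$ is a smooth open set, bounded by the spheres
with those radii, and each positive entry can be moved in both directions
without leaving $\mathbf J_N$.

The next lemma is the radial case of the first variation
formula~\cite[Theorem~6.1]{FFMMM15}. We prove it in the usual way, by
truncating the kernel.

\begin{lemma}\label{lem_var}
Let $\rr$ be regular, let $A$ be the interior of $A(\rr)$, and let $r$ be a
positive entry of $\rr$. Then
\begin{equation}\label{var}
 \frac{\partial}{\partial r}\Ps(A(\rr))
 =\pm\, n\omega_nr^{n-1}H_s^A(x)\qquad\text{for }|x|=r,
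\end{equation}
with the sign $+$ for the entries $b_j$ and $-$ for the entries $a_j$.
\end{lemma}

\begin{proof}
Let $K_\delta(z)=|z|^{-n-s}\chi_{\{|z|>\delta\}}$, a bounded and integrable
kernel. For bounded $E$, the function $H^{E,\delta}=K_\delta*(1-2\chi_E)$ is
continuous, and it is radial if $E$ is. Expanding the quadratic expression
$P^\delta(E)=\int\chi_E\,\big(K_\delta*(1-\chi_E)\big)\dd x$, we find for
fixed $\delta$
\[
 P^\delta(F)-P^\delta(E)
 =\int_{\R^n}(\chi_F-\chi_E)H^{E,\delta}\dd x+O(|E\triangle F|^2).
\]
This proves~\eqref{var} for $P^\delta$ and $H^{A,\delta}$. As $\delta\to0$,
$P^\delta\to\Ps$ by monotone convergence. For $|x|=r$ and $|\theta|=1$, the
point $x+\rho\theta$ lies in $B_r$ exactly when $x\cdot\theta<-\rho/2$. So,
for small $\rho$, the average of $1-2\chi_A$ over $\partial B_\rho(x)$ is
$O(\rho)$, and hence $H_s^A(x)-H^{A,\delta}(x)=O(\delta^{1-s})$, locally
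uniformly in $r$. The derivatives thus converge locally uniformly,
and~\eqref{var} follows.
\end{proof}

We now fix the exponents. Set $q=\max\{n,p\}$. The hypothesis of
Theorem~\ref{thm} says that $sq<n-1$. It implies $s<1-1/n$, so that
$q\ge n>1/(1-s)$. We can therefore fix $k>n$ so large that
\begin{equation}\label{k}
 (k-1)q\ge\frac{k}{1-s}.
\end{equation}
The functional to be maximized is
\[
 \mathcal F(\rr)=\Ps(A(\rr))-\sum_{j=1}^N(b_j-1)_+^k,
 \qquad\rr\in\mathbf J_N .
\]

\begin{lemma}\label{lem_max}
The function $\mathcal F$ has a regular maximizer $\rr$ in $\mathbf J_N$.
For some $L=L(n,s,p)$ and all $j$, it satisfies
\begin{equation}\label{width}
 b_j\le L,\qquad (b_j-1)_+^k\le C(b_j-a_j)^{1-s}.
\end{equation}
\end{lemma}

\begin{proof}
The set $A(\rr')$ is the symmetric difference of $A(\rr)$ and $2N$ annuli
of width at most $|\rr-\rr'|$, so $\mathcal F$ is continuous
by~\eqref{basic}. Since $k>n$, \eqref{upper} shows that
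$\mathcal F(\rr)\to-\infty$ as $b_N\to\infty$. Thus a maximizer exists. If
two consecutive positive entries coincide, we erase both and insert two
zeros at the front. This neither changes the set nor increases the penalty,
and after finitely many such operations the maximizer is regular.

Next we erase the pair $a_j,b_j$, again inserting two zeros at the front.
The penalty drops by $(b_j-1)_+^k$, while by~\eqref{basic} the fractional
perimeter drops by at most $\Ps(B_{b_j}\setminus B_{a_j})$. By maximality,
\[
 (b_j-1)_+^k\le\Ps(B_{b_j}\setminus B_{a_j})\le Cb_j^{n-1}(b_j-a_j)^{1-s}.
\]
The right-hand side is at most $Cb_j^{n-s}$ and $k>n$, whence $b_j\le L$.
The same display then gives the second inequality in~\eqref{width}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take $\rr$ from Lemma~\ref{lem_max} and let $A\subset B_L$ be the interior
of $A(\rr)$.

\smallskip
\noindent\textit{Step 1: Divergence of the perimeter.}
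Let $h=1/(2N)$ and $\rr^*=(h,2h,\dots,2Nh)$. This vector carries no
penalty. Each of its annuli has larger volume than the gap just inside it,
so $|A(\rr^*)|\ge\omega_n/2$. If $x$ lies in the $j$-th annulus, the ball
of radius $h/2$ centered at $(2j+\frac12)h\,x/|x|$ is contained in
$B_{2h}(x)\setminus A(\rr^*)$. Hence
\[
 \mathcal F(\rr^*)=\Ps(A(\rr^*))
 \ge\frac{\omega_n}{2}\,\frac{\omega_n(h/2)^n}{(2h)^{n+s}}=cN^s .
\]
By maximality, \eqref{upper} and $b_j\le L$,
\begin{equation}\label{per}
 cN^s\le\mathcal F(\rr)\le\Ps(A)\le C\sum_{j=1}^Nb_j^{n-1}\le CP(A).
\end{equation}

\smallskip
\noindent\textit{Step 2: Sign and size of the curvature.}
The derivative of $\mathcal F$ with respect to each positive entry of $\rr$
vanishes. By Lemma~\ref{lem_var}, on the spheres that make up $\partial A$
we have
\[
 H_s^A=0\quad\text{on }\partial B_{a_j},
 \qquad
 H_s^A=\frac{k\,(b_j-1)_+^{k-1}}{n\omega_n\,b_j^{n-1}}
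 \quad\text{on }\partial B_{b_j}.
\]
So $H_s^A\ge0$, and $H_s^A$ vanishes except on the spheres
$\partial B_{b_j}$ with $1<b_j\le L$. For these, \eqref{k}
and~\eqref{width} give
\[
 \int_{\partial B_{b_j}}|H_s^A|^q\dd\HH^{n-1}
 \le C(b_j-1)^{(k-1)q}\le C(b_j-1)^{\frac{k}{1-s}}\le C(b_j-a_j).
\]
The intervals $(a_j,b_j)$ are disjoint and contained in $(0,L)$. Summing
over $j$, we get
\begin{equation}\label{curv}
 \int_{\partial A}|H_s^A|^q\dd\HH^{n-1}\le C.
\end{equation}
The integral is not zero, since comparison with a supporting half-space
shows that $H_s^A>0$ on the outermost sphere.

\smallskip
\noindent\textit{Step 3: Conclusion.}
Since $p\le q$, H\"older's inequality and~\eqref{curv} give
$\int_{\partial A}|H_s^A|^p\dd\HH^{n-1}\le CP(A)^{1-p/q}$. Therefore
\[
 \frac{P(A)^{\frac{n-1-sp}{n-1}}}
 {\displaystyle\int_{\partial A}|H_s^A|^p\dd\HH^{n-1}}
 \ge c\,P(A)^{p\left(\frac1q-\frac{s}{n-1}\right)} .
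\]
The exponent on the right is positive because $sq<n-1$, so the quotient
tends to infinity with $N$ by~\eqref{per}. Dilations change neither the
quotient nor the sign of the curvature, and the sets $A_N=L^{-1}A\subset B_1$
have all the required properties.
\end{proof}

\begin{remark}
Lemma~\ref{lem_max} and Steps~1 and~2 use only the condition $q>1/(1-s)$.
Thus, for every $s\in(0,1)$ and every finite $q>1/(1-s)$, there are smooth
subsets of $B_1$ whose fractional mean curvatures are nonnegative and
bounded in $L^q$, while their perimeters tend to infinity.
\end{remark}

\end{document}
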